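# A short proof that the mutual information rate is concave at high SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Marcus proved that, at low noise, the mutual information rate of an input-constrained memoryless channel is strictly concave in the Markov input, away from the boundary of the parameter set. They also proved that the optimal Markov input is unique and that its finite-horizon approximations converge exponentially. We give a short proof. A coupling shows that the increments of the conditional entropies are exponentially small. The product rule shows that their derivatives grow at most polynomially. By interpolation, the derivatives are then exponentially small too. The proof covers every Markov order and is uniform over all channels with small error probability. The same estimates give the Han–Marcus decomposition $G+F\log\varepsilon$ of the output entropy rate.

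## 1. Introduction

### Setting

Let $\mathcal X\subseteq\mathcal Z$ be finite alphabets. Let $W(z|x)$ be a memoryless channel from $\mathcal X$ to $\mathcal Z$, with error probability
$$t=\max_x\,\bigl(1-W(x|x)\bigr).$$

Fix $m\ge1$; on a first reading one may take $m=1$. Let $\mathcal S$ be the set of words over $\mathcal X$ that avoid a given list of forbidden words of length at most $m+1$. Write $\mathcal S_j$ for its words of length $j$. We assume that $\mathcal S$ is irreducible: for all $a,b\in\mathcal S$ there is a word $w$ with $awb\in\mathcal S$. Every mixing constraint is irreducible.

Let $\mathcal M$ be the polytope of probability vectors $p$ on $\mathcal S_{m+1}$ whose marginals on the first $m$ and last $m$ letters agree. Call this marginal $\pi$. Each $p\in\mathcal M$ defines a stationary Markov chain $X$ of order $m$, with channel output $Z$. Their laws are
$$
Q(x_0^n)=\pi(x_0^{m-1})\prod_{i=m}^n\frac{p(x_{i-m}^i)}{\pi(x_{i-m}^{i-1})},
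\qquad
P(z_0^n)=\sum_{x_0^n\in\mathcal S_{n+1}}Q(x_0^n)\prod_{i=0}^nW(z_i|x_i). \tag{1}
$$
Here $p=0$ outside $\mathcal S_{m+1}$, and $0/0=0$. For $\delta\ge0$ put
$$\mathcal M_\delta=\{p\in\mathcal M:\ p(w)>\delta\text{ for all }w\in\mathcal S_{m+1}\}.$$
Derivatives in $p$ are taken within the affine hull of $\mathcal M$. We write $\partial_v$ for the derivative along a Euclidean unit vector $v$ parallel to that hull.

Using natural logarithms, define
$$
H_n=H(Z_n|Z_0^{n-1}),\qquad H_\infty=\lim_{n\to\infty}H_n,\qquad I_n=H_n-H(Z_0|X_0)\quad(m\le n\le\infty).
$$
Thus $I_\infty$ is the mutual information rate. Note that $H(Z_0|X_0)$ is linear in $p$.

When $t=0$, every $I_n$ equals the continuous function
$$h(p)=H(X_m|X_0^{m-1}).$$
By Parry's theorem [7], $h$ has a unique maximizer $p^*$ on $\mathcal M$, and all entries of $p^*$ are positive.

It is convenient to measure the noise by
$$\theta=(4mt)^{1/(24m)}.$$

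**Theorem 1.** *Let $0<\delta<\min_w p^*(w)$. There are $\kappa>0$ and $\theta_0\in(0,\frac12]$ such that the following hold for every channel with $\theta\le\theta_0$ and every $n$ with $m\le n\le\infty$.*

1. *$I_n$ is smooth and strictly concave on $\mathcal M_\delta$. In fact $\partial_v^2I_n\le-\kappa$ there, for all $v$.*
2. *$I_n$ has a unique maximizer $p_n$ on all of $\mathcal M$, and $p_n\in\mathcal M_\delta$.*
3. *$|p_n-p_\infty|\le\theta^n$ for finite $n$.*

### Previous results

The main theorem of Han and Marcus [1, Theorem 3.1] concerns $m=1$, a mixing constraint, and an analytic family of channels $p(z|x,c)(\varepsilon)$. The state $c$ is i.i.d. with law $(q_c)$. At $\varepsilon=0$ the output is $z(x)$, for an injective map $x\mapsto z(x)$. They prove strict concavity, statement 2, and the bound $|p_n-p_\infty|\le\rho^n$ for some $\rho<1$. They also note that their argument extends to higher orders.

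To recover their theorem, identify $x$ with $z(x)$ and set
$$W_\varepsilon(z|x)=\sum_c q_c\,p(z|x,c)(\varepsilon).$$
This leaves the joint law of input and output unchanged, and $t\to0$ as $\varepsilon\to0$. So Theorem 1 contains their theorem in full, with $\rho=1/2$.

The proof in [1] splits output words into typical and atypical ones according to their order in $\varepsilon$. It proves contraction of the filtering maps along typical words, and then carries derivatives through the filtering recursion. Together with results from [2], this gives a decomposition $H_\infty=G+F\log\varepsilon$ [1, Theorem 2.14], from which concavity is deduced.

The question is motivated by the generalized Blahut–Arimoto algorithm [6]. Li and Han later studied concavity for other special finite-state channels [4]. Using an explicit series, they also proved it at every erasure rate below 1 for first-order $(1,\infty)$-RLL inputs to the binary erasure channel [5]. I know of no earlier simplification of the proof of the general theorem.

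### What is new

The contribution is the proof. We estimate the scalar increments
$$\Delta_m=H_m-h,\qquad \Delta_k=H_k-H_{k-1}\quad(k>m),$$
which satisfy
$$H_n=h+\sum_{k=m}^n\Delta_k. \tag{2}$$
The point is that exponential decay need only be proved for the *values* of $\Delta_k$. Decay of the derivatives then follows from a crude polynomial bound that holds for every channel.

The proof of Theorem 1, in Sections 2 and 3, therefore needs no filtering maps, typical words, complexification or expansion in $\varepsilon$. Its only outside inputs are Parry's theorem, also used in [1], and textbook facts such as the data-processing and Fano inequalities.

The statement also improves. The channels need not form an analytic family, entries of $W$ may vanish, the constraint may be periodic, and the rate in statement 3 is explicit. Section 4, which is not needed for Theorem 1, derives the decomposition theorem of [1] from the same three lemmas.

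The individual tools are known. Lemma 1 uses Doeblin's coupling, in the two-copy exchange form familiar from disagreement percolation [8]. Travers [9] used a coupling to prove exponential convergence of $H_n$ for path-mergeable hidden Markov models. Bound (6) below also appears in [1]. Lemma 3 is an elementary Landau–Kolmogorov inequality. The Hessian of $h$ is computed as in [3, Lemma 3.1], and the final passage from concavity to maximizers follows [1]. All these steps are proved below.

## 2. Three lemmas

Assume throughout that $\theta\le1/2$. Constants $C$ may change from line to line. They depend only on the alphabets, $\mathcal S$, $m$ and $\delta$, and constants $C_r$ may also depend on $r$. In Sections 2 and 3, no constant depends on $W$, $p$, $k$ or $n$.

We use Fano's inequality in the following form. If $\xi,\zeta$ take values in a set of size $N$, then
$$H(\xi|\zeta)\le(2+\log N)\sqrt{\Pr(\xi\ne\zeta)}. \tag{3}$$
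This follows from the usual form because the binary entropy of $q$ is at most $2\sqrt q$. By symmetry, the same bound holds for $|H(\xi)-H(\zeta)|$.

**Lemma 1 (the increments are exponentially small).** *For all $k\ge m$, we have $|\Delta_k|\le C\theta^{3k}$ on $\mathcal M$.*

*Proof.* Apply (3) to $X_0^j$ and $Z_0^j$ for $j=m-1$ and $j=m$. This gives $|\Delta_m|\le C\sqrt t\le C\theta^{3m}$.

Now let $k>m$ and $Y=Z_1^{k-1}$. Given $Y$, the variables $Z_0,X_0,X_k,Z_k$ form a Markov chain in that order. By stationarity and data processing,
$$|\Delta_k|=I(Z_0;Z_k|Y)\le I(X_0;X_k|Y).$$

Write $X=X_0^k$, and let $X'$ be a conditionally independent copy of $X$ given $Y$. The law of $(X,X',Y)$ is
$$\frac{Q(x)\,Q(x')}{\Pr(Y=y)}\prod_{i=1}^{k-1}W(y_i|x_i)\,W(y_i|x'_i). \tag{4}$$

Fix $\ell=\lfloor(k-1)/m\rfloor$ disjoint intervals of length $m$ in $\{1,\dots,k-1\}$. Note that $k\le(\ell+1)m\le2\ell m$. If $X$ and $X'$ agree on one of these intervals, exchange all their letters after the first such interval. Otherwise do nothing. Call the result $(\tilde X,\tilde X')$.

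This operation is an involution. Each factor of $Q$ in (1) involves at most $m+1$ consecutive letters, so none involves letters on both sides of the common interval. The exchange therefore only permutes the factors in (4), and so preserves that law.

Since $\tilde X_0=X_0$, and $X'_k$ is independent of $X_0$ given $Y$,
$$
I(X_0;X_k|Y)=I(X_0;\tilde X_k|Y)\le I(X_0;X'_k|Y)+H(\tilde X_k|X'_k)=H(\tilde X_k|X'_k). \tag{5}
$$

If $\tilde X_k\ne X'_k$, then $X$ and $X'$ differ on each of the $\ell$ intervals. Hence one of them differs from $Y$ on at least $\ell/2$ intervals. Given $X$, the intervals contain channel errors independently, each with probability at most $mt$. Also $(X',Y)$ has the same law as $(X,Y)$. A union bound over sets of intervals gives
$$
\Pr(\tilde X_k\ne X'_k)\le2\cdot2^\ell(mt)^{\ell/2}=2(4mt)^{\ell/2}\le2\theta^{6k}.
$$
Now apply (3) to the right side of (5). ∎

**Lemma 2 (their derivatives grow polynomially).** *For $\delta>0$, $r\ge1$ and $k\ge m$, we have $|\partial_v^r\Delta_k|\le C_rk^{r+1}$ on $\mathcal M_\delta$.*

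*Proof.* Let $m-1\le n\le k$. By (1), $P=P(z_0^n)$ is a sum of products of at most $Ck$ nonnegative factors $\phi$, each satisfying
$$|\partial_v^j\phi|\le C_j\phi\qquad(j\ge1).$$
Indeed, each factor is an entry of $W$, which does not depend on $p$, or a linear function of $p$ exceeding $\delta$, or the reciprocal of such a function. The product rule gives
$$|\partial_v^jP|\le C_jk^jP. \tag{6}$$

Discard the words for which $P$ vanishes identically. The others have $P>0$. By induction on $r$, the derivative $\partial_v^r(P\log P)$ equals $(\partial_v^rP)\log P$ plus a fixed linear combination of terms
$$P\prod_i\frac{\partial_v^{j_i}P}{P},\qquad \sum_i j_i=r.$$
For example, in the case that matters for concavity,
$$(P\log P)'''=P'''\log P+P'''+3P'P''/P-(P')^3/P^2.$$
So (6) gives $|\partial_v^r(P\log P)|\le C_rk^r(P-P\log P)$. Summing over words,
$$|\partial_v^rH(Z_0^n)|\le C_rk^r\bigl(1+H(Z_0^n)\bigr)\le C_rk^{r+1}.$$
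The lemma follows, because $H_n=H(Z_0^n)-H(Z_0^{n-1})$ and $h$ is $H_m$ for the noiseless channel. ∎

**Lemma 3 (interpolation).** *Let $r\ge1$, $L>0$ and $0\le\eta\le1$. Suppose $f\in C^{r+1}[0,L]$ satisfies $|f|\le K\eta$ and $|f^{(r+1)}|\le K$. Then*
$$|f^{(r)}(0)|\le\bigl((2r/L)^r+L\bigr)K\eta^{1/(r+1)}.$$

*Proof.* We may assume $\eta>0$. Put $s=(L/r)\eta^{1/(r+1)}$. By the mean value theorem for finite differences, there is $\tau\in[0,rs]$ with
$$\sum_{j=0}^r(-1)^{r-j}\binom rj f(js)=s^rf^{(r)}(\tau).$$
Hence $|f^{(r)}(0)|\le|f^{(r)}(\tau)|+rsK\le(2/s)^rK\eta+rsK$, which is the claim. ∎

## 3. Proof of Theorem 1

We may assume that $\mathcal M$ is not a single point.

**Statement 1.** Let $p\in\mathcal M_\delta$. The segment $p+\tau v$, $0\le\tau\le\delta/2$, lies in $\mathcal M_{\delta/2}$. By Lemmas 1 and 2, we can apply Lemma 3 to $\Delta_k$ on this segment, with $K=C_rk^{r+2}$ and $\eta=\theta^{3k}$. We obtain
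$$|\partial_v^r\Delta_k|\le C_rk^{r+2}\theta^{3k/(r+1)}\qquad\text{on }\mathcal M_\delta. \tag{7}$$
Directional derivatives control mixed derivatives by polarization. So $H_\infty$ is smooth, and (2) may be differentiated term by term even for $n=\infty$. Take $r=2$ and recall that $H(Z_0|X_0)$ is linear in $p$. Then
$$|\partial_v^2I_n-\partial_v^2h|\le C\sum_{k\ge1}k^4\theta^k\le C\theta\qquad(m\le n\le\infty). \tag{8}$$

It remains to check the noiseless Hessian. Let $w^-$ be the word $w$ without its last letter, and let $\bar v=\partial_v\pi$. Differentiating $h=-\sum p\log p+\sum\pi\log\pi$ on $\mathcal M_0$ gives
$$
-\partial_v^2h=\sum\frac{v^2}{p}-\sum\frac{\bar v^2}{\pi}
=\sum_{w\in\mathcal S_{m+1}}p(w)\left(\frac{v(w)}{p(w)}-\frac{\bar v(w^-)}{\pi(w^-)}\right)^2 .
$$
If this vanished, $p+\tau v$ would have the same transition probabilities as $p$ for small $\tau$. An irreducible chain has only one stationary law, so this would force $v=0$.

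By compactness, there is therefore $\kappa>0$ with $\partial_v^2h\le-2\kappa$ on $\overline{\mathcal M_\delta}$ for all unit vectors $v$. Statement 1 follows from (8) once $C\theta_0\le\kappa$.

**Statement 2.** By (2), Lemma 1 and (3),
$$|I_n-h|\le\sum_{k\ge m}|\Delta_k|+H(Z_0|X_0)\le C\theta\qquad\text{on all of }\mathcal M.$$
The compact set $\mathcal M\setminus\mathcal M_\delta$ does not contain $p^*$, so $h\le h(p^*)-\gamma$ on it for some $\gamma>0$. Once $2C\theta_0<\gamma$, we have $I_n<I_n(p^*)$ on that set.

The function $I_n$ is continuous on $\overline{\mathcal M_\delta}$; for $n=\infty$ it is a uniform limit of continuous functions. So $I_n$ attains its maximum over $\mathcal M$, and does so only in the convex set $\mathcal M_\delta$. The maximizer is unique by statement 1.

**Statement 3.** Let $d=|p_n-p_\infty|$. Both maximizers are interior, so statement 1 and Taylor's theorem give
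$$I_n(p_n)-I_n(p_\infty)\ge\tfrac\kappa2d^2,\qquad I_\infty(p_\infty)-I_\infty(p_n)\ge\tfrac\kappa2d^2.$$
Adding these and using Lemma 1,
$$\kappa d^2\le2\sup_{\mathcal M}|H_n-H_\infty|\le C\theta^{3n+3}.$$
Once $C\theta_0^3\le\kappa$, this gives $d\le\theta^{3n/2}\le\theta^n$. ∎

## 4. The decomposition of the entropy rate

We now recover the other theorem of [1]. Let $W_\varepsilon$, $0\le\varepsilon\le\varepsilon_1$, be channels that depend analytically on $\varepsilon$, with $W_0(x|x)=1$ for all $x$. In this section constants may also depend on this family.

Shrink $\varepsilon_1<1$ so that $\theta\le1/2$ throughout, and so that every entry of $W_\varepsilon$ that is not identically zero is a power of $\varepsilon$ times a positive analytic function on $[0,\varepsilon_1]$. By (1), every output probability that is not identically zero then has the form
$$P(z_0^n)=\varepsilon^{\nu(z_0^n)}P^\circ(z_0^n).$$
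Here $P^\circ$ is positive and analytic on $\mathcal M_0\times[0,\varepsilon_1]$. The integer $\nu(z_0^n)$ lies in $[0,C(n+1)]$ and does not depend on $p\in\mathcal M_0$. Hence $H_n=G_n+F_n\log\varepsilon$, where
$$
F_n=-\sum_{z_0^n}P(z_0^n)\bigl(\nu(z_0^n)-\nu(z_0^{n-1})\bigr),\qquad
G_n=-\sum_{z_0^n}P(z_0^n)\log\frac{P^\circ(z_0^n)}{P^\circ(z_0^{n-1})}.
$$
These are the functions $F_n,G_n$ of [1], and each is analytic on $\mathcal M_0\times[0,\varepsilon_1]$. At $\varepsilon=0$ only words with $\nu(z_0^n)=\nu(z_0^{n-1})=0$ contribute. So $F_n(p,0)=0$ and $G_n(p,0)=h(p)$.

**Theorem 2.** *For each $\delta\in(0,1)$ there are $\varepsilon_0>0$ and functions $F,G$ on $U=\mathcal M_\delta\times[0,\varepsilon_0]$ such that:*

1. *$H_\infty=G+F\log\varepsilon$ for $\varepsilon>0$, with $G(p,0)=h(p)$ and $F(p,0)=0$.*
2. *$F$ and $F/\varepsilon$ are analytic on $U$, and $G$ is $C^\infty$ on $U$.*
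3. *For each $r\ge0$ there is $\rho<1$ such that, for all large $n$, every derivative of order $r$ in $(p,\varepsilon)$ of $F_n-F$, $(F_n-F)/\varepsilon$ and $G_n-G$ is less than $\rho^n$ in absolute value on $U$.*

Taylor's theorem applied to $F$ and $G$ then gives the expansion of $H_\infty$ in the terms $\varepsilon^j$ and $\varepsilon^j\log\varepsilon$, to all orders. Such an expansion is unique, so its coefficients are those of [1, 2].

*Proof.* For $k>m$ put $f_k=F_k-F_{k-1}$ and $g_k=G_k-G_{k-1}$. Let $c=1/(8m)$. Since $t=O(\varepsilon)$, Lemma 1 gives a constant $A$ with
$$|g_k+f_k\log\varepsilon|=|\Delta_k|\le C(A\varepsilon)^{ck}. \tag{9}$$

*Convergence of $F_n$.* Fix $p\in\mathcal M_0$. Let $j$ be the smaller of the orders of vanishing of $f_k$ and $g_k$ at $\varepsilon=0$. If $j$ is finite, then
$$\Delta_k=\varepsilon^j\bigl(a+b\log\varepsilon+o(1)\bigr)\quad\text{with }(a,b)\ne(0,0),$$
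and (9) forces $j\ge ck$. So $f_k$ vanishes to order at least $ck$.

Let $V$ be the convex open set of points in the complexified affine hull of $\mathcal M$ with $\operatorname{Re}p\in\mathcal M_{\delta/2}$ and $|\operatorname{Im}p|<1$. For some $R\in(0,\varepsilon_1)$, all factors in (1) are holomorphic and bounded on $V\times\{|\varepsilon|<R\}$. The function $F_k$ is a sum of exponentially many products of $O(k)$ such factors, with coefficients $O(k)$. Hence $|f_k|\le B^k$ on this set, for a constant $B$.

By the identity theorem, $f_k$ vanishes to order at least $ck$ for every $p\in V$. The Schwarz lemma now gives, after enlarging $A$ so that $A\ge1/R$ and $A\ge B^{1/c}/R$,
$$|f_k|\le B^k|\varepsilon/R|^{ck}\le(A|\varepsilon|)^{ck}\qquad\text{on }V\times\{|\varepsilon|<R\}. \tag{10}$$

Set $\varepsilon_0=1/(4A)$. On $V\times\{|\varepsilon|<2\varepsilon_0\}$ we have $|f_k|\le2^{-ck}$, so $F_n$ converges exponentially to a holomorphic function $F$. Since every $F_n$ vanishes at $\varepsilon=0$, the Schwarz lemma gives the same conclusion for $F_n/\varepsilon$. Cauchy's estimates give exponential convergence of all derivatives on $U$.

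*Convergence of $G_n$.* Use the coordinate $\lambda=\log\varepsilon$. The operator $\partial_\lambda=\varepsilon\partial_\varepsilon$ does not lower orders of vanishing, so each entry $\phi$ of $W_\varepsilon$ satisfies $|\partial_\lambda^j\phi|\le C_j\phi$. This is the only bound on the factors used in Lemma 2. That lemma therefore holds for all unit directions in $(p,\lambda)$.

Take a point of $U$ with $\varepsilon>0$. Along a segment of length $\delta/2$ from it in these coordinates, $\varepsilon$ grows by a factor less than 2. By (9), Lemma 3 applies with $\eta=(2A\varepsilon)^{ck}\le1$. So every derivative of $\Delta_k$ in $(p,\lambda)$ of order at most $r$ is bounded by
$$C_rk^{r+2}(2A\varepsilon)^{ck/(r+1)}.$$
Returning to the coordinates $(p,\varepsilon)$ costs a factor of at most $C_r\varepsilon^{-r}$.

Next apply Cauchy's estimates to $f_k\log\varepsilon$, with radius $\varepsilon/2$ in the last variable and a fixed radius in $p$. By (10), its derivatives of order $r$ are bounded by $C_r\varepsilon^{-r-1}(2A\varepsilon)^{ck}$. Since $g_k=\Delta_k-f_k\log\varepsilon$, every derivative $D^r$ of order $r$ in $(p,\varepsilon)$ satisfies
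$$|D^rg_k|\le C_rk^{r+2}\,\varepsilon^{-r-1}(2A\varepsilon)^{ck/(r+1)}.$$

When $ck\ge(r+1)^2$, the right side is nondecreasing in $\varepsilon$. Evaluating it at $\varepsilon_0$ gives
$$|D^rg_k|\le C_rk^{r+2}\,2^{-ck/(r+1)}.$$
By continuity this also holds at $\varepsilon=0$. The finitely many remaining $g_k$, and $G_m$, are analytic on $\overline U$. So $G_n$ converges exponentially in $C^r(U)$ for every $r$, and its limit $G$ is smooth.

Finally, let $n\to\infty$ in $H_n=G_n+F_n\log\varepsilon$, $F_n(p,0)=0$ and $G_n(p,0)=h(p)$ to obtain statement 1. ∎
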